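\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\bu}{\overline u}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title[Nice transformations and geodesic flows]{Multiple rational ergodicity of nice transformations and a multiple Hopf--Tsuji--Sullivan dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 37D40, 11B30}
\keywords{Infinite ergodic theory, multiple recurrence, rational weak mixing, Gibbs measure, additive energy.}

\begin{abstract}
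Every $d$-nice transformation is $d$-rationally ergodic, with no passage to a subsequence. The geodesic flow of any non-elementary hyperbolic manifold $M$ is $d$-rationally weakly mixing if $M^d$ is parabolic, and $d$-dissipative otherwise. A similar dichotomy holds for Gibbs measures in variable negative curvature.
\end{abstract}
\maketitle

\section*{\S1. Introduction: multiple recurrence and Cartesian powers}

Let $T$ be an invertible measure preserving transformation of a standard $\sigma$-finite space $(X,\mathcal B,m)$. Write $T_d$ for its $d$-th Cartesian power, acting on $(X^d,m_d)$, and set
$$C_k(B_0,\dots,B_d):=m\Big(\bigcap_{j=0}^dT^{-jk}B_j\Big).$$
We say that $T$ is
\begin{itemize}
\item {\it $d$-recurrent} if, whenever $m(A)>0$, we have $C_k(A,\dots,A)>0$ for some $k\ge1$;
\item {\it $d$-dissipative} if $X$ is, mod $m$, a countable union of sets $A$ with $C_k(A,\dots,A)=0$ for all $k\ge1$.
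\end{itemize}
Aaronson and Nakada \cite{AN} introduced two quantitative forms of $d$-recurrence. Let $\cR$ be a dense, $T$-invariant, hereditary ring of sets of finite measure. A conservative, ergodic $T$ (a {\tt CEMPT}) is
\begin{itemize}
\item {\it $d$-rationally ergodic} on $\cR$ if, for some $b_n\uparrow\infty$,
$$\frac1{b_n}\sum_{k=1}^nC_k(B_0,\dots,B_d)\longrightarrow\prod_{j=0}^dm(B_j)\qquad\forall\ B_0,\dots,B_d\in\cR;$$
\item {\it $d$-rationally weakly mixing} on $\cR$ if, for some $v_k\ge0$ with $b_n:=\sum_{k=1}^nv_k\to\infty$,
$$\sum_{k=1}^n\Big|C_k(B_0,\dots,B_d)-v_k\prod_{j=0}^dm(B_j)\Big|=o(b_n)\qquad\forall\ B_0,\dots,B_d\in\cR.$$
\end{itemize}
The shifts $r_j$ appearing in \cite{AN} are absorbed by the invariance of $\cR$. The second property implies the first, which implies $d$-recurrence.

A conservative, ergodic Markov shift is $d$-recurrent exactly when $T_d$ is conservative \cite{AN00}. Two theorems in \cite{AN} go beyond Markov shifts. Theorem 2.2 there states that ``$d$-nice'' transformations are $d$-rationally ergodic along some subsequence. Theorem 5.1 there concerns the geodesic flow of a $\Z^\kappa$-cover of a compact hyperbolic surface. This is $1$-rationally weakly mixing for $\kappa=1,2$, $2$-recurrent for $\kappa=1$ and $2$-dissipative for $\kappa=2$. We strengthen both theorems.

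\subsection*{Description of results}
In \S2 we show that every $d$-nice transformation is $d$-rationally ergodic along the whole sequence, using only part of the definition of niceness (theorem 2.1). The main point is the ergodicity of a $\Z^2$-action on $X^{d+1}$. This is proved in \S3 with the help of the Balog--Szemer\'edi--Gowers and Szemer\'edi theorems.

In \S4 we give a criterion for $d$-rational weak mixing which needs neither regular variation nor a local limit theorem.

In \S5 we apply it to the geodesic flow of a non-elementary quotient $\G\backslash Y$ of a proper CAT$(-1)$ space, with non-arithmetic length spectrum, and to any Gibbs measure. For every $d\ge1$, the flow is $d$-dissipative or $d$-rationally weakly mixing according as the $d$-th Poincar\'e series
$$\sum_{n\ge0}\Big(\sum_{\g\in\G,\ n\le\rho(o,\g o)<n+1}W^+(\g)\Big)^d$$
converges or diverges, where $W^+$ is the Gibbs weight (theorem 5.1). The normalizing sequence is the same as for Markov shifts. No covering structure is assumed.

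In \S6 we deduce that the geodesic flow of a non-elementary hyperbolic manifold $M$, with Liouville measure, is $d$-recurrent iff Brownian motion on $M^d$ is recurrent. In particular the $\Z$-covers of \cite{AN} are $2$-rationally weakly mixing. For every $d$ there is a hyperbolic surface which is $d$-recurrent and $(d+1)$-dissipative.

\subsection*{Earlier work}
For $d=1$, the dichotomy between dissipativity and ergodicity is the Hopf--Tsuji--Sullivan theorem (see \cite{Rob03,PPS}), and rational ergodicity goes back to \cite{AS,Rob00}. Since \cite{AN}, precise asymptotics for two-fold correlations on abelian covers have been obtained in \cite{OP,Pan,DNP}. In the locally symmetric case, Cartesian powers of the flow fall within the higher rank dichotomy of \cite{BLLO}, where divergence gives ergodicity under a ``balance'' condition. Those results do not concern multiple recurrence.

Lemma 2.2(ii) below is a version of \cite[lemma 1.5]{AN00} and \cite[lemma 2.3]{AN}. The use of weak limits in \S4 adapts the Hopf argument of \cite{Bab,CHT} to infinite measure. Obtaining multiple mixing from homoclinic maps is an idea of Gordin and Ryzhikov (see \cite{Ryz}). Lemma 5.3 is known for conformal measures \cite{Kai,Rob03}. The scales chosen in \S3 are the P\'olya peaks of function theory.

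\subsection*{Notation}
We write $a\ll b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. Constants may depend on fixed sets, radii and exponents, but not on the times or scales which vary. The symbol $\Lim$ denotes the limit along an arbitrary free ultrafilter on $\mathbb N$, taken weakly for bounded sequences in $L^2$. A bounded sequence converges iff its $\Lim$ does not depend on the ultrafilter.

\section*{\S2 Nice transformations}

Let $T$ be a {\tt CEMPT} and let $0<m(\Om)<\infty$. Normalize $m(\Om)=1$ and put $u(n):=m(\Om\cap T^{-n}\Om)$. The set $\Om$ is {\it admissible} if for each $p\ge1$
\begin{equation}\tag{2.1}
m\Big(\bigcap_{i=0}^pT^{-n_i}\Om\Big)\ll\prod_{i=1}^pu(n_i-n_{i-1})\qquad(n_0\le\dots\le n_p),
\end{equation}
with $\asymp$ when $n_i=ik$. In \cite{AN} the definition is displayed for $n_i=ik$, and the term is used to mean $\asymp$ for all $n_i$ (formula (0) there). We ask for less than the latter.

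Put $a_d(n):=\sum_{k=0}^nu(k)^d$. Following \cite{AN}, $T$ is {\it $d$-nice} if
\begin{enumerate}
\item[(i)] it has an admissible set $\Om$;
\item[(ii)] $T_d$ is a {\tt CEMPT};
\item[(iii)] there are $M>1$ and a dense collection $\mathcal A$ of subsets of $\Om$ such that, for all $B_j\in\mathcal A$, $r_j\in\Z$ and all large $n$,
$$\frac1M\prod_{j=0}^dm(B_j)\le\frac1{a_d(n)}\sum_{k=1}^nC_k(T^{r_0}B_0,\dots,T^{r_d}B_d)\le M\prod_{j=0}^dm(B_j);$$
\item[(iv)] $a_d(2n)\ll a_d(n)$.
\end{enumerate}
Let $\cR(\Om)$ be the ring of measurable sets covered by finitely many translates $T^r\Om$.

\begin{stmt}{Theorem 2.1}
Let $T$ be a {\tt CEMPT} with an admissible set $\Om$. Suppose that $a_d(n)\to\infty$, that the upper bound in {\rm(iii)} holds and, if $d\ge2$, that $T\times T$ is ergodic. Then $T$ is $d$-rationally ergodic on $\cR(\Om)$, with
$$b_n=\sum_{k=1}^nC_k(\Om,\dots,\Om).$$
In particular, every $d$-nice transformation is $d$-rationally ergodic.
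\end{stmt}

The proof uses two lemmas and a proposition. We state the lemmas in a setting which also covers geodesic flows.

\subsection*{Admissible pairs}
Let $E_1\subset E_2\subset\cdots$ be sets of finite measure exhausting $X$, and suppose that the ring $\cR$ of measurable sets contained in some $E_i$ is $T$-invariant. Let $u:\Z\to[0,\infty)$ be even and bounded, with $u(0)>0$. Define $a_d(n)$ as above, and put
$$\bu_R(n):=\sum_{|r|\le R}u(n+r).$$
We call $(\cR,u)$ an {\it admissible pair} if
\begin{itemize}
\item[(U)] for all $E\in\cR$ and $p\ge1$ there is $R$ such that
$$m\Big(\bigcap_{i=0}^pT^{-n_i}E\Big)\ll\prod_{i=1}^p\bu_R(n_i-n_{i-1})\qquad(n_0\le\dots\le n_p);$$
\item[(L)] for every $p\ge1$ there is $\Om_p\in\cR$ with $m(\bigcap_{j=0}^pT^{-jk}\Om_p)\gg u(k)^p$ for $k\ge1$.
\end{itemize}
An admissible set $\Om$ gives an admissible pair $(\cR(\Om),u)$. Indeed, moving each $n_i$ by at most $r$ and reordering changes each gap by at most $2r$. A case of (U) which we use often is
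\begin{equation}\tag{2.2}
m(E\cap T^{\pm k}E\cap T^{\pm l}E)\ll\bu_R(k)\,\bu_R(l-k)\qquad(0\le k\le l),
\end{equation}
with the same sign in both places.

\begin{stmt}{Lemma 2.2}
Let $(\cR,u)$ be an admissible pair. Then

{\rm(i)} $a_d(2n)\ll a_d(n)$;

{\rm(ii)} for $1\le e\le d$, $0\le i\le e$, $R\ge0$ and $E,E'\in\cR$, the functions
$$\Psi_n:=\frac1{a_d(n)}\sum_{k=1}^n\bu_R(k)^{d-e}\prod_{0\le j\le e,\ j\ne i}1_E\circ T^{(j-i)k}$$
are bounded in $L^2(E')$.
\end{stmt}

\begin{proof}
(i) Let $b:=\sum_{n<k\le2n}u(k)^d$ and $Z:=\sum_{n<k\le2n}1_{\Om_1^d}\circ T_d^k$. By (L), Cauchy--Schwarz and (2.2),
$$b^2\ll\Big(\int_{\Om_1^d}Z\Big)^2\ll\int_{\Om_1^d}Z^2\ll\sum_{n<k\le l\le2n}\bu_R(k)^d\,\bu_R(l-k)^d\ll(b+1)a_d(n).$$
Hence $b\ll a_d(n)$.

(ii) We may take $E'=E$. Consider the $2e+1$ points $(j-i,0)$, $(0,j-i)$ of $\Z^2$, where $0\le j\le e$. Given $k,l\ge1$, order them by their scalar product with $(k,l)$. This gives a simple path with $2e$ steps.

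No direction, up to sign, is used by more than $e$ steps. Indeed, a step parallel to an axis joins two of the $e+1$ points of that axis. A line other than an axis contains at most two of the points, so no other direction is used twice in succession.

List the steps grouped by direction, and pair the $s$-th with the $(s+e)$-th. This gives $e$ linearly independent pairs. Add $d-e$ copies of the pair $(1,0),(0,1)$. By (U), the $(k,l)$ term of $a_d(n)^2\int_E\Psi_n^2$ is
$$\ll\prod_{s=1}^d\bu_{R'}(L_s(k,l))\,\bu_{R'}(L_s'(k,l))$$
for some $R'$. Here $L_s,L'_s$ are independent integer linear forms, with coefficients at most $d$ in modulus, which depend only on the ordering. There are finitely many orderings. For each of them, H\"older's inequality bounds the sum over $k,l\le n$ by $(\sum_{|k|\le2dn}\bu_{R'}(k)^d)^2$. This is $\ll a_d(n)^2$ by (i).
\end{proof}

Fix a countable, dense, $T$-invariant subring $\cR_0\subset\cR$ containing the $E_i$, and containing $\Om$ when $\cR=\cR(\Om)$.

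\begin{stmt}{Lemma 2.3}
Let $\mathcal G$ be a group of transformations of the form $T^{k_1}\times\dots\times T^{k_p}$. Let $P_nf=\sum_{S\in\mathcal G}c_n(S)f\circ S$ be finite sums with $c_n\ge0$, and let $P_n^*f=\sum_S c_n(S)f\circ S^{-1}$. Suppose that $P_n1_{E^p}$ and $P_n^*1_{E^p}$ are bounded in $L^2(E^p)$ for each $E\in\cR$, and that
$$\int g\,P_nf\,dm_p\longrightarrow\int f\,dm_p\int g\,dm_p$$
whenever $f,g$ are indicators of rectangles with sides in $\cR_0$. Then $\mathcal G$ is ergodic.
\end{stmt}

\begin{proof}
For $f,g$ vanishing off $E_i^p$ we have
$$\Big|\int g\,P_nf\Big|\ll\min(\|f\|_2\|g\|_\infty,\|f\|_\infty\|g\|_2).$$
So the convergence extends to the indicators of all measurable subsets of $E_i^p$. If $I$ is invariant, this gives $m_p(E_i^p\cap I)\,m_p(E_i^p\setminus I)=0$ for all $i$.
\end{proof}

\begin{stmt}{Proposition 2.4}
Let $T$ be a {\tt CEMPT} with an admissible set. Suppose that $a_d(n)\to\infty$ and, if $d\ge2$, that $T\times T$ is ergodic. Then the $\Z^2$-action
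$$S_{a,k}:=T^a\times T^{a+k}\times\dots\times T^{a+dk}$$
on $X^{d+1}$ is ergodic.
\end{stmt}

Note that $T_{d+1}=S_{1,0}$ may be dissipative, and that no regularity of $u$ is assumed. The proposition is proved in \S3.

\begin{proof}[Proof of theorem 2.1]
For $B_j\in\cR(\Om)$ let
$$Q(B_0,\dots,B_d):=\Lim_n\frac1{a_d(n)}\sum_{k=1}^nC_k(B_0,\dots,B_d).$$
This is additive in each variable. If all sets lie in a fixed $E\in\cR(\Om)$, then by lemma 2.2(ii) with $e=d$, replacing $B_i$ by $B_i'$ changes $Q$ by $O(m(B_i\triangle B_i')^{1/2})$. So the bound $Q\le M\prod m(B_j)$ extends to all $B_j\subset T^{r_j}\Om$, and by additivity to all $B_j\in\cR(\Om)$.

Therefore $Q$ defines a bounded functional on $L^1(m_{d+1})$, and
$$Q(B_0,\dots,B_d)=\int_{B_0\times\dots\times B_d}F\,dm_{d+1}\qquad\text{with }0\le F\le M.$$
The density $F$ is $S_{1,0}$-invariant because $T$ preserves $m$. It is $S_{0,1}$-invariant because replacing each $B_j$ by $T^{-j}B_j$ turns $C_k$ into $C_{k+1}$, and $a_d(n)\to\infty$. By proposition 2.4, $F$ is the constant $Q(\Om,\dots,\Om)=\Lim b_n/a_d(n)$, which is positive by admissibility. Thus
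$$\Lim_n\frac1{b_n}\sum_{k=1}^nC_k(B_0,\dots,B_d)=\prod_{j=0}^dm(B_j)$$
for every ultrafilter, as required. For the last assertion, condition (ii) implies that $a_d(n)\to\infty$ and, if $d\ge2$, that $T\times T$ is ergodic.
\end{proof}

\section*{\S3 Ergodicity along arithmetic progressions}

Here we prove proposition 2.4. For $d=1$ the action is generated by $T\times\mathrm{Id}$ and $\mathrm{Id}\times T$, so it is ergodic. Assume that $d\ge2$, $m(\Om)=1$ and $\cR=\cR(\Om)$. Since $u\le1$, we have $a_2(n)\to\infty$.

\begin{stmt}{Lemma 3.1}
Let $w_n:\Z\to[0,1]$ have finite support in $\{0,1,\dots\}$, with $Z_n:=\sum_kw_n(k)u(k)^2>0$. Suppose that for each $R$

{\rm(a)} $\sum_kw_n(k)\bu_R(k-l)^2\ll Z_n$ uniformly in $l\in\{0\}\cup\operatorname{supp}w_n$;

{\rm(b)} $\sum_k|w_n(k+1)-w_n(k)|\,\bu_R(k)^2=o(Z_n)$.

\noindent Then $Z_n^{-1}\sum_kw_n(k)1_{\Om^2}\circ T_2^k\to1$ weakly in $L^2(\Om^2)$, and for $B,B'\in\cR$,
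\begin{equation}\tag{3.1}
\sum_kw_n(k)\,\big|m(B\cap T^{-k}B')-m(B)m(B')u(k)\big|^2=o(Z_n).
\end{equation}
\end{stmt}

\begin{proof}
Put $P_nf:=Z_n^{-1}\sum_kw_n(k)f\circ T_2^k$. Let $f,g$ be bounded and vanish off the square of a member of $\cR$. By (a) and (2.2), $P_nf$ is bounded in $L^2(E^2)$ for every $E\in\cR$. By (b), $(P_nf)\circ T_2-P_nf\to0$ in $L^1(E^2)$. So $\Lim P_nf$ is $T_2$-invariant, and hence a constant $c(f)$. Likewise $\Lim P_n^*g$ is a constant $c^*(g)$, and $c(f)\int g=c^*(g)\int f$. Thus $c(f)$ is proportional to $\int f$. As $c(1_{\Om^2})=1$, we get $c(f)=\int f$.

This proves the first claim. Expanding the square in (3.1) gives three sums of the form $Z_n\int gP_nf$, whose main terms cancel.
\end{proof}

The lemma applies to $w_L=1_{[0,L]}$, with $Z_L=a_2(L)$. Let
$$\nu_L(s):=\frac{u(s)^2\,1_{[0,L]}(s)}{a_2(L)},\qquad D_L:=\sum_s\nu_L(s)1_{\Om^2}\circ T_2^s.$$
Using (3.1) with $B=\Om$, $B'=T^{-1}\Om$, and Cauchy--Schwarz, we obtain
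\begin{equation}\tag{3.2}
D_L\to1\text{ weakly in }L^2(\Om^2),\qquad\sum_s|\nu_L(s+1)-\nu_L(s)|\to0.
\end{equation}

\begin{proof}[Proof of proposition 2.4 for $d=2$]
By (2.2), (3.1) and Cauchy--Schwarz, lemma 2.3 applies to $P_nf=a_2(n)^{-1}\sum_{k=0}^nf\circ(T^{-k}\times T^k)$. So $T^{-1}\times T$ is ergodic. A function invariant under $S_{-1,1}=T^{-1}\times\mathrm{Id}\times T$ therefore depends only on the middle coordinate. If it is also $S_{1,0}$-invariant, it is constant.
\end{proof}

For $d\ge3$ we look for many progressions on which $u$ is large. A {\it progression} means a vector $\mathbf k=(k_0,\dots,k_d)$ with $k_j=a+jk$, where $a,k\in\Z$. We use the following known fact.

\begin{stmt}{Additive lemma}
For all $c>0$ and $d$ there is $c'>0$ with the following property. If $A\subset\Z$ is finite and $k_1-k_2=k_3-k_4$ has at least $c|A|^3$ solutions in $A$, then $A^{d+1}$ contains at least $c'|A|^2$ progressions.
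\end{stmt}

Indeed, by the Balog--Szemer\'edi--Gowers theorem, $A$ has a subset of size $\gg|A|$ with bounded doubling. By the Pl\"unnecke inequality and Ruzsa's modelling lemma, half of this subset is Freiman $2$-isomorphic to a subset of $\Z/p\Z$, with $p\asymp|A|$ prime. By Varnavides' form of Szemer\'edi's theorem, the image contains $\gg p^2$ progressions. Freiman $2$-isomorphisms preserve progressions. For these results see \cite[chapters 2, 5, 6 and 11]{TV}.

\begin{proof}[Proof of proposition 2.4 for $d\ge3$]
Let
$$u^*(i):=\sup\Big\{\min_{k\in A}u(k):\ A\subset\{0,1,\dots\},\ |A|=i\Big\}$$
be the decreasing rearrangement of $u$. It is positive, and $u^*(1)=1$. We distinguish two cases.
\begin{itemize}
\item[I.] $\sum u(k)^{d+2}=\infty$. Fix $\alpha\in(\frac1{d+2},\frac1{d+1})$.
\item[II.] $\sum u(k)^{d+2}<\infty$. Fix $\alpha\in(\frac1d,\frac2{d+1})$ and $\beta:=\frac1{d+3}$.
\end{itemize}
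In both cases $\alpha<\frac12$ and $i^\alpha u^*(i)$ is unbounded. In case II, $i^\beta u^*(i)\to0$.

\step{Step 1: choice of scales.}
There are infinitely many $N$ such that, with $\delta:=u^*(N)$,
\begin{equation}\tag{3.3}
\begin{aligned}
u^*(i)&\le\delta(N/i)^\alpha&&\text{for }i\le N,\\
u^*(i)&\le\delta(N/i)^\beta&&\text{for }i\ge N,\text{ in case II}.
\end{aligned}
\end{equation}
In case I, take the $N$ at which $i^\alpha u^*(i)$ sets a record. In case II, let $N$ maximize $\min(i^\alpha,yi^\beta)u^*(i)$. The maximum is at most $N^\alpha$ and tends to infinity with $y$, so $N\to\infty$.

From now on $N\to\infty$ through such values. Taking $i=1$ in (3.3) shows that $N\delta^2\to\infty$.

Let $1\le q<1/\alpha$ and let $N'\le N$ be a positive integer. If $z:\Z\to[0,1]$ has finite support and $\sum z\le N'$, then for each $R$
\begin{equation}\tag{3.4}
\sup_{l\in\Z}\sum_kz(k)\,\bu_R(k-l)^q\ll\sum_{i\le N'}u^*(i)^q\ll N\delta^q\Big(\frac{N'}N\Big)^{1-\alpha q}.
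\end{equation}
In case II we also have, for each fixed $\eta>0$,
\begin{equation}\tag{3.5}
\#\{k\in\Z:\ u(k)\ge\eta\delta\}\ll N.
\end{equation}

\step{Step 2: smoothing.}
Choose $A\subset\{0,1,\dots\}$ with $|A|=N$ and $u\ge\delta/2$ on $A$. Put
$$G_N:=\frac1{N\delta^2}\sum_{l\in A}1_{\Om^2}\circ T_2^l.$$
Then $\int_{\Om^2}G_N\ge\frac14$, and $\int_{\Om^2}G_N^2\ll1$ by (2.1) and (3.4). Passing to a subsequence, $G_N\to G$ weakly in $L^2(\Om^2)$, with $\int_{\Om^2} G\ge\frac14$.

Define $w(k):=\sum_s\nu_L(s)1_A(k+s)$ for $k\ge0$, and $w(k):=0$ for $k<0$. Then $0\le w\le1$ and $\sum w\le N$. By (2.1), with a constant independent of $L$ and $N$,
\begin{align*}
\sum_kw(k)u(k)^2&\ge\frac1{a_2(L)}\sum_{l\in A,\ l\ge L}\ \sum_{s=0}^Lu(s)^2u(l-s)^2\\
&\gg\sum_{l\in A,\ l\ge L}\int_{\Om^2}D_L\cdot1_{\Om^2}\circ T_2^l\ \ge\ N\delta^2\int_{\Om^2}D_LG_N-L.
\end{align*}
By (3.2), $\lim_L\lim_N\int_{\Om^2}D_LG_N\ge\frac14$. So if $L=L(N)\to\infty$ slowly enough, then
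\begin{equation}\tag{3.6}
\sum_kw(k)u(k)^2\asymp N\delta^2,\qquad\sum_k|w(k+1)-w(k)|=o(N).
\end{equation}
Here the upper bound comes from (3.4), and the second statement from (3.2). By (3.4) and (3.6), the weights $w=w_N$ satisfy (a) and (b) of lemma 3.1.

Let $H:=\{k\ge0:\ \eta\delta\le u(k)\le\delta/\eta\}$ and fix $q\in(2,1/\alpha)$. By (3.4),
$$\sum_{k\notin H}w(k)u(k)^2\ll(\eta^2+\eta^{q-2})N\delta^2$$
uniformly in $\eta$. We fix $\eta$ so small that $H$ carries half of the first sum in (3.6). Then $\sum_Hw\asymp N$. By (3.1), for all $B,B'\in\cR$,
\begin{equation}\tag{3.7}
\sum_{k\in H}w(k)\Big|\frac{m(B\cap T^{-k}B')}{u(k)}-m(B)m(B')\Big|^2=o(N).
\end{equation}

\step{Step 3: progressions.}
We construct probability measures $\pi=\pi_N$ on the set of progressions such that
\begin{itemize}
\item[(A)] each coordinate has distribution $\ll w1_H/N$;
\item[(B)] $\sup_{\mathbf l\in\Z^{d+1}}\sum_{\mathbf k}\pi(\mathbf k)\prod_{j=0}^d\bu_R(k_j-l_j)\ll\delta^{d+1}$ for each $R$.
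\end{itemize}
In case I, give $(k,\dots,k)$ mass proportional to $w(k)1_H(k)$. Then (A) is clear, and (B) follows from H\"older's inequality and (3.4) with $q=d+1$.

In case II, $|H|\ll N$ by (3.5). So for a small fixed $\eta'>0$, the set $A':=\{k\in H:\ w(k)\ge\eta'\}$ has size $\asymp N$. By Cauchy--Schwarz and (2.1),
$$N^2\delta^2\ll\Big(\int_\Om\sum_{k\in A'}1_\Om\circ T^k\Big)^2\le\int_\Om\Big(\sum_{k\in A'}1_\Om\circ T^k\Big)^2\ll\delta\sum_{k,l\in A'}u(k-l).$$
On the other hand $1_{A'}\le w/\eta'$, so $\sum_{k,l\in A'}u(k-l)^2\ll N^2\delta^2$ by (3.4). By the Paley--Zygmund inequality, there are $\gg N^2$ pairs $k,l\in A'$ with $u(k-l)\gg\delta$.

By (3.5), the differences of these pairs take $\ll N$ values. By Cauchy--Schwarz, $k_1-k_2=k_3-k_4$ therefore has $\gg N^3$ solutions in $A'$. The additive lemma gives $\gg N^2$ progressions with all terms in $A'$. Let $\pi$ be uniform on these.

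A progression is determined by any two of its terms, which gives (A). For (B), put $f_j(k):=1_{A'}(k)\bu_R(k-l_j)$ and $q:=\frac{d+1}2<\frac1\alpha$. With indices mod $d+1$, H\"older's inequality and (3.4) give
\begin{align*}
\sum_{\mathbf k}\prod_jf_j(k_j)&=\sum_{\mathbf k}\prod_j\big(f_j(k_j)f_{j+1}(k_{j+1})\big)^{1/2}\\
&\le\prod_j\Big(\sum_\Z f_j^q\ \sum_\Z f_{j+1}^q\Big)^{\frac1{d+1}}\ll N^2\delta^{d+1},
\end{align*}
where $\mathbf k$ runs over all progressions. This proves (B).

\step{Step 4: conclusion.}
By (A) and (3.7), for $B,B'\in\cR_0$ and each $j$,
\begin{equation}\tag{3.8}
\frac{m(B\cap T^{-k_j}B')}{u(k_j)}\longrightarrow m(B)m(B')
\end{equation}
in $\pi_N$-probability. As $\cR_0$ is countable, we may condition $\pi_N$ on sets of probability tending to $1$ so that each convergence (3.8) is uniform on $\operatorname{supp}\pi_N$. Property (B) persists. Taking $B=\Om$ and $B'=T^{-r}\Om$, we see that for each $R$ and large $N$, $\bu_R(k_j)\ll u(k_j)\asymp\delta$ on the support.

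Let
$$P_Nf:=\sum_{\mathbf k}\frac{\pi_N(\mathbf k)}{u(k_0)\cdots u(k_d)}\,f\circ(T^{k_0}\times\dots\times T^{k_d}).$$
The convergence required in lemma 2.3 follows from (3.8). By (2.2) and (B), for $E\in\cR$,
\begin{align*}
\int_{E^{d+1}}(P_N1_{E^{d+1}})^2&\ll\delta^{-2(d+1)}\sum_{\mathbf k,\mathbf l}\pi(\mathbf k)\pi(\mathbf l)\prod_j\bu_R(k_j\wedge l_j)\,\bu_R(k_j-l_j)\\
&\ll1,
\end{align*}
and the same holds for $P_N^*$. Lemma 2.3 completes the proof.
\end{proof}

\section*{\S4 Multiple rational weak mixing}

In this section $(X,\dist)$ is a Polish space and $(\cR,u)$ is an admissible pair for $T$. We assume that every member of $\cR$ lies in an open member of $\cR$.

Call $T$ {\it homoclinically transitive} if the following holds for all $\e>0$ and all sets $A,B$ of positive measure. There are $A'\subset A$ of positive measure and a measurable $h:A'\to B$, under which preimages of null sets are null, such that
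$$\limsup_{|n|\to\infty}\dist(T^nx,T^nhx)\le\e\qquad\forall\ x\in A'.$$

Fix $d$. For $1\le e\le d$, call a sequence $(x_k)$ {\it $e$-negligible} if
$$\sum_{k=1}^n|x_k|\,\bu_R(k)^{d-e}=o(a_d(n))\qquad\forall\ R.$$
If also $|y_k|\ll\bu_R(k)^{e'}$ for some $R$, and $e+e'\le d$, then $(x_ky_k)$ is $(e+e')$-negligible. Given $\Om\in\cR$ of positive measure, let
$$v_e(k):=\frac1{m(\Om)^{e+1}}\,m\Big(\bigcap_{j=0}^eT^{-jk}\Om\Big).$$
By (U), $v_e\ll\bu_R^{\,e}$ for some $R$.

\begin{stmt}{Theorem 4.1}
{\rm(a)} If $\sum u(k)^d<\infty$, then $T$ is $d$-dissipative and $T_d$ is totally dissipative.

{\rm(b)} If $\sum u(k)^d=\infty$ and $T$ is homoclinically transitive, then $T_d$ is a {\tt CEMPT} and $T$ is $d$-rationally weakly mixing on $\cR$. Moreover, for $1\le e\le d$ and $B_j\in\cR$,
\begin{equation}\tag{4.1}
C_k(B_0,\dots,B_e)-v_e(k)\prod_{j=0}^em(B_j)\quad\text{is $e$-negligible},
\end{equation}
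and $\sum_{k=1}^nv_d(k)\asymp a_d(n)$ for large $n$.
\end{stmt}

\begin{proof}[Proof of (a)]
Let $E\in\cR$. By (U) and Borel--Cantelli, for a.e.\ $x\in E$ only finitely many $k\ge1$ satisfy $T^{jk}x\in E$ for all $1\le j\le d$. In particular a.e.\ point is aperiodic. The set of $x\in E$ for which no such $k$ exceeds $K$ is therefore, mod $m$, a countable union of sets $A$ with $A\cap T^{-k}A=\emptyset$ for $1\le k\le K$. These satisfy $C_k(A,\dots,A)=0$ for all $k\ge1$.

Also $\sum_km_d(E^d\cap T_d^{-k}E^d)<\infty$ for all $E\in\cR$, so $T_d$ is totally dissipative.
\end{proof}

\begin{proof}[Proof of (b)]
Fix $e$, $R$ and real numbers $w_k$ with $|w_k|\le\bu_R(k)^{d-e}$. For bounded real functions $f_j$ vanishing off some $E\in\cR$, let
$$Q(f_0,\dots,f_e):=\Lim_n\frac1{a_d(n)}\sum_{k=1}^nw_k\int\prod_{j=0}^ef_j\circ T^{jk}\,dm.$$
By lemma 2.2, $|Q|\ll\|f_i\|_2\prod_{j\ne i}\|f_j\|_\infty$ for each $i$. We claim that
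\begin{equation}\tag{4.2}
Q(f_0,\dots,f_e)=0\quad\text{if}\quad\int f_i\,dm=0\text{ for some }i.
\end{equation}
Taking $E$ open and approximating, we may assume that the $f_j$ with $j\ne i$ are Lipschitz and bounded by $1$. Put
$$\psi_n:=\frac1{a_d(n)}\sum_{k=1}^nw_k\prod_{j\ne i}f_j\circ T^{(j-i)k}.$$
Then $|\psi_n|\le\Psi_n$, with $\Psi_n$ as in lemma 2.2. So the weak limits $\psi:=\Lim\psi_n$ and $\Psi:=\Lim\Psi_n$ exist on every member of $\cR$, and $Q=\int f_i\psi\,dm$. It suffices to show that $\psi$ is constant.

If not, there are $\kappa>0$ and $A,B\in\cR$ of positive measure with
$$\inf_B\psi\ge\sup_A\psi+\kappa,\qquad\Psi\le1/\kappa\ \text{ on }A\cup B.$$
Given $\e>0$, take $h:A'\to B$ as in the definition. Shrinking $A'$, we may assume that $h_*(m|_{A'})$ has bounded density, and that for some $K$ we have $\dist(T^nx,T^nhx)\le2\e$ for all $x\in A'$ and $|n|\ge K$. The difference of two products of the $f_j$ vanishes unless one of the products is non-zero. Hence on $A'$,
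$$|\psi_n\circ h-\psi_n|\le C\e(\Psi_n\circ h+\Psi_n)+O(K/a_d(n)),$$
where $C$ depends only on the $f_j$.

Composition with $h$ is a bounded operator $L^2(B)\to L^2(A')$, so we may pass to weak limits. This gives $\kappa\le2C\e/\kappa$, which is false for small $\e$. Thus (4.2) holds.

By (4.2), we may replace each $1_{B_j}$ in turn by $\frac{m(B_j)}{m(\Om)}1_\Om$ without changing $Q$. Choosing $w_k$ to be $\bu_R(k)^{d-e}$ times the sign of the expression in (4.1) proves (4.1).

Taking $e=d$ and $B_j=\Om_d$ in (4.1), and using (L) and (U), gives $\sum_{k\le n}v_d(k)\asymp a_d(n)$.

Finally take $\Om=\Om_1$, so that $v_1\gg u$, and let
$$P_nf:=\Big(\sum_{k=1}^nv_1(k)^d\Big)^{-1}\sum_{k=1}^nf\circ T_d^k.$$
By (2.2), and (4.1) with $e=1$, lemma 2.3 applies. So $T_d$ is ergodic. The functions $P_n1_{\Om^d}$ are bounded in $L^2(\Om^d)$ and have constant positive integral there, so they do not tend to $0$ a.e. Hence $T_d$ is not totally dissipative. It is therefore a {\tt CEMPT}, and so is $T$. Now (4.1) with $e=d$ is $d$-rational weak mixing.
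\end{proof}

\subsection*{Remark}
Without homoclinic transitivity, we do not know whether $d$-niceness ($d\ge2$) implies $d$-rational weak mixing, or whether the upper bound in (iii) can be dropped from theorem 2.1.

\section*{\S5 Geodesic flows}

\subsection*{Definitions}
Let $(Y,\rho)$ be a proper CAT$(-1)$ space with base point $o$. Let $\G$ be a discrete, torsion free, non-elementary group of isometries of $Y$, and write $|\g|:=\rho(o,\g o)$. The length spectrum is {\it non-arithmetic} if the translation lengths of the hyperbolic elements of $\G$ generate a dense subgroup of $\R$.

Let $\widetilde X$ be the space of unit speed geodesics $\om:\R\to Y$, with endpoints $\om_\pm\in\partial Y$ and metric
$$\dist(\om,\om'):=\tfrac12\int_\R\rho(\om(s),\om'(s))e^{-|s|}ds.$$
The {\it geodesic flow} $\varphi_t\om:=\om(\cdot+t)$ descends to $X:=\G\backslash\widetilde X$. The sets
$$K_r:=\{\G\om:\ \rho(\om(0),\G o)\le r\}$$
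are compact and exhaust $X$. Let $\cR$ be the ring of relatively compact Borel sets.

For $\eta\in\partial Y$, let $c_\eta$ be the ray from $o$ to $\eta$. The {\it shadow} $O_R(\g)$ is the set of $\eta$ for which $c_\eta$ meets the closed ball $B(\g o,R)$.

By a {\it Gibbs measure} we mean a measure $m$ on $X$ whose $\G$-invariant lift is, in Hopf's coordinates $(\om_-,\om_+,s)$,
$$d\widetilde m=D(\om_-,\om_+)\,d\mu^-(\om_-)\,d\mu^+(\om_+)\,ds.$$
Here $D$ is positive and continuous, and $\mu^\pm$ are finite non-zero measures on $\partial Y$. We require that there be weights $W^\pm(\g)>0$ such that for each $R$,
\begin{equation}\tag{G}
\mu^\pm(\g F)\asymp W^\pm(\g)\mu^\pm(F)\qquad\text{whenever }\g\in\G,\ \g F\subset O_R(\g).
\end{equation}
Taking $R\ge|\g|$ shows that each $\g$ distorts $\mu^\pm$ by a bounded factor. The definition covers
\begin{itemize}
\item Liouville measure for $Y=\mathbb H^n$, with $W^\pm(\g)=e^{-(n-1)|\g|}$;
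\item the Bowen--Margulis--Sullivan measure of a conformal density of dimension $\sigma$, with $W^\pm(\g)=e^{-\sigma|\g|}$ \cite[chapter 1]{Rob03};
\item the Gibbs measures of a H\"older potential $V$ of finite pressure $\sigma$ in pinched negative curvature, with $W^+(\g)=\exp\int_o^{\g o}(V-\sigma)$ and $W^-(\g)=W^+(\g^{-1})$ \cite[chapter 3]{PPS}.
\end{itemize}
The {\it $d$-th Poincar\'e series} is
$$\mathcal P_d:=\sum_{n\ge0}\Big(\sum_{n\le|\g|<n+1}W^+(\g)\Big)^d.$$

\begin{stmt}{Theorem 5.1}
Let $m$ be a Gibbs measure, $d\ge1$ and $t>0$.

{\rm(a)} If $\mathcal P_d<\infty$, then $\varphi_t$ is $d$-dissipative and its $d$-th Cartesian power is totally dissipative.

{\rm(b)} If $\mathcal P_d=\infty$ and the length spectrum is non-arithmetic, then $\varphi_t$ is $d$-rationally weakly mixing and its $d$-th Cartesian power is a {\tt CEMPT}. More precisely, let $\Om,B_0,\dots,B_d$ be relatively compact Borel sets with $m(\Om)>0$, and let $v(k):=m(\Om\cap\varphi_{-kt}\Om)/m(\Om)^2$. Then $\sum v(k)^d=\infty$ and
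$$\sum_{k=1}^n\Big|m\Big(\bigcap_{j=0}^d\varphi_{-jkt}B_j\Big)-v(k)^d\prod_{j=0}^dm(B_j)\Big|=o\Big(\sum_{k=1}^nv(k)^d\Big).$$
\end{stmt}

We verify the hypotheses of theorem 4.1 for $T=\varphi_t$ and
$$u(\pm k):=\sum_{kt\le|\g|<(k+1)t}W^+(\g)\qquad(k\ge0),$$
and then identify $v_d$. An interval of length $t$ meets boundedly many of the intervals $[n,n+1)$, and vice versa. So $\sum u(k)^d=\infty$ iff $\mathcal P_d=\infty$.

\subsection*{Basics}
The distance between two geodesics is a convex function of time. In particular it is non-increasing if they have the same forward endpoint, and $\rho(\om(0),\om'(0))\le\dist(\om,\om')$.

If $\eta\in O_R(\g)$, then $\rho(c_\eta(|\g|),\g o)\le2R$. Hence the shadows $O_R(\g)$ with $kt\le|\g|<(k+1)t$ have overlap bounded independently of $k$.

Let $(\cdot|\cdot)$ be the Gromov product at $o$, extended continuously to $Y\cup\partial Y$. The group $\G$ fixes no point of $\partial Y$. By compactness there is a finite $S\subset\G$, containing the identity, such that $\min_{g\in S}(\eta|g\eta)$ is bounded on $\partial Y$. By hyperbolicity there is then $R_0$ such that, for all $y\in Y\cup\partial Y$ and $\eta\in\partial Y$, the geodesic from $y$ to some point of $S\eta$ meets $B(o,R_0)$. For Borel $F\subset\partial Y$ put
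$$F^y:=\{\zeta\in SF:\ \text{the geodesic from $y$ to $\zeta$ meets }B(o,R_0)\}.$$
Since $F\subset\bigcup_{g\in S}g^{-1}F^y$,
\begin{equation}\tag{5.1}
\mu^\pm(F^y)\gg\mu^\pm(F)\qquad\text{uniformly in $F$ and $y$}.
\end{equation}
Applying this to the whole boundary with $y=\g^{-1}o$, and using (G), gives Sullivan's shadow lemma:
\begin{equation}\tag{5.2}
\mu^\pm(O_R(\g))\asymp W^\pm(\g)\qquad(R\ge R_0).
\end{equation}
In particular $u$ is bounded. Applying it to the whole boundary with $y\in\partial Y$, and using Fubini's theorem, gives
\begin{equation}\tag{5.3}
\widetilde m\{\om:\ \om(0)\in B(o,r),\ \om_\pm\in F\}\asymp\mu^\pm(F)\qquad(r\ge R_0+1).
\end{equation}

\begin{stmt}{Lemma 5.2}
The pair $(\cR,u)$ is admissible for $T=\varphi_t$.
\end{stmt}

\begin{proof}
For $\mathbf n=(n_1,\dots,n_p)$ with $0=n_0\le n_1\le\dots\le n_p$, let
$$F_R(\mathbf n):=\{\eta:\ \rho(c_\eta(n_it),\G o)\le R\ \text{ for }1\le i\le p\},$$
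with $F_R(\mathbf n)=\partial Y$ when $p=0$. If $\om(0)\in B(o,r)$, then $\rho(\om(s),c_{\om_+}(s))\le r$ for $s\ge0$. The set of such $\om$ projects boundedly many-to-one onto $K_r$. So by (5.3), for $r\ge R_0+1$,
\begin{gather*}
m\Big(\bigcap_{i=0}^pT^{-n_i}K_r\Big)\ll\mu^+(F_{2r}(\mathbf n)),\\
\mu^+(F_R(\mathbf n))\ll m\Big(\bigcap_{i=0}^pT^{-n_i}K_{R+r}\Big).
\end{gather*}
Let $\mathbf n':=(n_2-n_1,\dots,n_p-n_1)$. By induction on $p$, (U) and (L) follow if for every $R$ there is $R'$ with
\begin{align}
\mu^+(F_R(\mathbf n))&\ll\bu_{R'}(n_1)\,\mu^+(F_{2R}(\mathbf n')),\tag{5.4}\\
\mu^+(F_{R'}(\mathbf n))&\gg u(n_1)\,\mu^+(F_R(\mathbf n')).\tag{5.5}
\end{align}

Let $\eta\in F_R(\mathbf n)$, and choose $\g$ with $\rho(c_\eta(n_1t),\g o)\le R$. Then $\big||\g|-n_1t\big|\le R$, and $\g c_{\g^{-1}\eta}(s)$ is within $R$ of $c_\eta(n_1t+s)$ for $s\ge0$. So $\eta\in O_R(\g)\cap\g F_{2R}(\mathbf n')$. Summing (G) over these $\g$ gives (5.4).

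For (5.5), let $F:=F_R(\mathbf n')$ and $s_0:=\max_{g\in S}|g|$. Then $SF\subset F_{R+s_0}(\mathbf n')$. Let $n_1t\le|\g|<(n_1+1)t$ and $\zeta\in F^{\g^{-1}o}$. Then $\g\zeta\in O_{R_0}(\g)$, so $c_{\g\zeta}(n_1t+s)$ is within $2R_0+t$ of $\g c_\zeta(s)$ for $s\ge0$. Thus
$$\g F^{\g^{-1}o}\subset O_{R_0}(\g)\cap F_{R'}(\mathbf n)\qquad\text{for }R'\ge R+s_0+2R_0+t.$$
These sets have bounded overlap, and measure $\gg W^+(\g)\mu^+(F)$ by (G) and (5.1). This gives (5.5).
\end{proof}

\subsection*{Horospheres}
Let $\mathcal H$ be the space of Busemann functions on $Y$. Identify $b\in\mathcal H$ with $(\eta,s)\in\partial Y\times\R$, where $\eta$ is its centre and $s=b(o)$. The action $\g b:=b\circ\g^{-1}$ reads
\begin{equation}\tag{5.6}
\g(\eta,s)=\big(\g\eta,\ s+|\g|-2(\g^{-1}o|\eta)\big).
\end{equation}

\begin{stmt}{Lemma 5.3}
If $\mathcal P_1=\infty$ and the length spectrum is non-arithmetic, then $\G$ acts ergodically on $(\mathcal H,\mu^\pm\times\mathrm{Leb})$.
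\end{stmt}

\begin{proof}
Write $\mu,W$ for $\mu^\pm,W^\pm$. Let $\Lambda_R$ be the set of points lying in infinitely many $O_R(\g)$. By lemma 2.2 and (L), the functions $a_1(n)^{-1}\sum_{k=1}^n1_{\Om_1}\circ T^{\pm k}$ are bounded in $L^2(\Om_1)$, and their integrals over $\Om_1$ do not tend to $0$. So a set of positive measure returns to $\Om_1$ infinitely often under $T^{\pm1}$. By (5.3), $\mu(\Lambda_R)>0$ for some $R\ge R_0$.

\step{Claim.}
{\it Let $F_j\subset\Lambda_R$ be sets of positive measure. Along a subsequence of $j$ there are $\g_j\in\G$, with $\g_j^{-1}o\to\xi\in\partial Y$, such that a.e.\ $\eta\ne\xi$ satisfies $\g_j\eta\in F_j$ for all large $j$.}

\medskip
Fix $j\ge R$. We show that infinitely many $\g$ satisfy
\begin{equation}\tag{5.7}
\mu\big(\g^{-1}(O_j(\g)\setminus F_j)\big)<2^{-j}.
\end{equation}
Otherwise, by (G), $\mu(O_j(\g)\setminus F_j)\gg W(\g)$ when $|\g|$ is large. Take a compact $K\subset F_j$ of positive measure and an open $U\supset K$. The shadows $O_j(\g)$ which meet $K$ and have $|\g|$ large enough lie in $U$ and cover $K$.

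By convexity, if $O_j(\g)$ meets $O_j(\g')$ and $|\g|\le|\g'|$, then $O_j(\g')\subset O_{6j}(\g)$. So a greedy choice in order of increasing $|\g|$ gives a disjoint subfamily whose enlargements $O_{6j}(\g)$ cover $K$. Summing over this subfamily and using (5.2),
$$\mu(K)\ll\sum W(\g)\ll\mu(U\setminus K),$$
with constants independent of $U$. This is impossible.

Now choose $\g_j$ satisfying (5.7) with $|\g_j|\to\infty$, and pass to a subsequence with $\g_j^{-1}o\to\xi$. If $\eta\ne\xi$, then $(\g_j^{-1}o|\eta)$ is bounded, so $\g_j\eta\in O_j(\g_j)$ for large $j$. The claim follows by Borel--Cantelli.

\medskip
Let $I\subset\partial Y$ be invariant with $\mu(I\cap\Lambda_R)>0$. By the claim with $F_j=I\cap\Lambda_R$, the set $I$ contains a.e.\ $\eta\ne\xi$. As $\G$ does not fix $\xi$, $I$ is conull. Hence $\G$ is ergodic on $(\partial Y,\mu)$.

Now let $G(\eta,s)$ be a bounded invariant Borel function on $\mathcal H$. Convolving in $s$ with an approximate identity, we may assume that $G$ is uniformly Lipschitz in $s$. The functions $G(\eta,\cdot)$ then lie in a compact metric space, for locally uniform convergence. Let $g$ be in the support of their distribution under $\mu|_{\Lambda_R}$. Apply the claim to
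$$F_j:=\{\eta\in\Lambda_R:\ G(\eta,\cdot)\text{ is within $1/j$ of }g\}.$$
By (5.6), for a.e.\ $\eta\ne\xi$ and all $s$,
$$G(\eta,s-|\g_j|)=G\big(\g_j\eta,\ s-2(\g_j^{-1}o|\eta)\big)\longrightarrow G_\infty(\eta,s):=g\big(s-2(\xi|\eta)\big).$$
The functions on the left are $\G$-invariant. So $G_\infty(\g(\eta,s))=G_\infty(\eta,s)$ for a.e.\ $\eta\notin\{\xi,\g^{-1}\xi\}$. By continuity this holds for every such $\eta$ in $\operatorname{supp}\mu$, which is closed and invariant and so contains the limit set.

Let $\g$ be hyperbolic with translation length $\ell$, and let $\eta\ne\xi$ be one of its fixed points. Then $\g(\eta,s)=(\eta,s\pm\ell)$, so $\ell$ is a period of $g$. By non-arithmeticity, $g$ is constant.

Thus the invariant set $\{\eta:\ G(\eta,\cdot)\text{ is constant}\}$ has positive measure. Ergodicity on $\partial Y$ shows that it is conull, and then that $G$ is a.e.\ constant.
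\end{proof}

\begin{stmt}{Lemma 5.4}
Under the hypotheses of lemma 5.3, $\varphi_t$ is homoclinically transitive.
\end{stmt}

\begin{proof}
Let $b_\om^\pm$ be the Busemann function centred at $\om_\pm$ which vanishes at $\om(0)$. The map $(\om,\tau)\mapsto(b_\om^-,b_\om^++\tau)$ identifies $\widetilde X\times\R$ with the pairs in $\mathcal H\times\mathcal H$ having distinct centres. On this set it identifies the class of $\widetilde m\times\mathrm{Leb}$ with that of $(\mu^-\times\mathrm{Leb})\times(\mu^+\times\mathrm{Leb})$. By lemma 5.3, $\G\times\G$ is ergodic for the latter measure.

Lift sets $A,B\subset X$ of positive measure injectively to Borel sets $\widetilde A,\widetilde B$. Some $(\g_1,\g_2)$ maps a positive measure set of $(\om,\tau)\in\widetilde A\times(0,\e)$ to points $(h\om,\tau')\in\widetilde B\times(0,\e)$. That is,
$$b^-_{h\om}=b^-_{\g_1\om},\qquad b^+_{h\om}=b^+_{\g_2\om}+\tau-\tau'.$$
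In the coordinates $(b_\om^-,\om_+)$ on $\widetilde X$, the map $h$ is $\g_1\times\g_2$. So it is independent of $\tau$ and non-singular.

In a CAT$(-1)$ space, geodesics with the same Busemann function at one end converge to each other at that end. Hence
\begin{gather*}
\lim_{s\to-\infty}\dist(\varphi_sh\om,\varphi_s\g_1\om)=0,\\
\limsup_{s\to+\infty}\dist(\varphi_sh\om,\varphi_s\g_2\om)\le|\tau-\tau'|<\e.
\end{gather*}
Projecting to $X$ gives the required map.
\end{proof}

\begin{proof}[Proof of theorem 5.1]
Since $u$ is bounded, $\mathcal P_d=\infty$ implies $\mathcal P_1=\infty$. By lemmas 5.2 and 5.4 and theorem 4.1, it remains to show in case (b) that $v_d-v_1^d$ is $d$-negligible. By induction, it is enough to show that
\begin{equation}\tag{5.8}
v_e-v_1v_{e-1}\ \text{ is $e$-negligible for }2\le e\le d.
\end{equation}

Fix $\e>0$. Let $B$ be a product box in Hopf's coordinates, of positive measure and diameter at most $\e$. Take it so small that it injects into $X$ and that $D$ varies on it by a factor at most $1+\e$. For $\om,\om'\in B$, let $[\om,\om']\in B$ have endpoints $\om_-,\om'_+$ and the time coordinate of $\om$.

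The image of $m|_B\times m|_B$ under $[\cdot,\cdot]$ is within a factor $(1+\e)^2$ of $m(B)\,m|_B$. By convexity, for $s\ge0$,
$$\dist(\varphi_{-s}[\om,\om'],\varphi_{-s}\om)\le\e,\qquad\dist(\varphi_s[\om,\om'],\varphi_s\om')\le\e.$$
Fix $r$ with $m(K_r)>0$, and put $K:=K_r$, $K':=K_{r+\e}$. It follows that
\begin{align*}
C_k(K,B)\,C_k(B,K,\dots,K)&\le(1+\e)^2m(B)\,C_k(K',B,K',\dots,K'),\\
m(B)\,C_k(K,B,K,\dots,K)&\le(1+\e)^2\,C_k(K',B)\,C_k(B,K',\dots,K'),
\end{align*}
where each dotted list has $e-1$ entries. By (4.1), up to $e$-negligible errors,
$$v_1v_{e-1}\le\theta v_e,\qquad v_e\le\theta v_1v_{e-1},\qquad\text{where }\ \theta:=(1+\e)^2\Big(\frac{m(K')}{m(K)}\Big)^e.$$
For each $R$ we have $\sum_{k\le n}(v_e+v_1v_{e-1})(k)\,\bu_R(k)^{d-e}\ll a_d(n)$, and this bound does not involve $\e$. Since $\theta\to1$ as $\e\to0$, (5.8) follows.
\end{proof}

\section*{\S6 Hyperbolic manifolds}

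A complete Riemannian manifold is {\it parabolic} if its Brownian motion is recurrent. Let $\Delta\ge0$ be the Laplacian and $B$ a bounded set of positive volume. Parabolicity is equivalent to the divergence of $\int_0^\infty\langle e^{-\tau\Delta}1_B,1_B\rangle\,d\tau$ (see \cite{Gri}).

\begin{stmt}{Theorem 6.1}
Let $M=\G\backslash\mathbb H^n$ be a complete, non-elementary hyperbolic manifold, equipped with Liouville measure. For $d\ge1$ and $t>0$ the following are equivalent:
\begin{enumerate}
\item $\varphi_t$ is $d$-recurrent;
\item $\varphi_t$ is $d$-rationally weakly mixing;
\item the $d$-th Cartesian power of $\varphi_t$ is a {\tt CEMPT};
\item the Riemannian product $M^d$ is parabolic.
\end{enumerate}
If they fail, $\varphi_t$ is $d$-dissipative.
\end{stmt}

\begin{proof}
Every non-elementary discrete group of isometries of $\mathbb H^n$ has non-arithmetic length spectrum \cite{Kim}. By theorem 5.1, we need only show that (4) is equivalent to $\mathcal P_d=\infty$.

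Let $B\subset M$ be a large ball about the base point, and let $A_s$ be the operator of averaging over spheres of radius $s$. Put
$$I(s):=\langle A_s1_B,1_B\rangle,\qquad H(\tau):=\langle e^{-\tau\Delta}1_B,1_B\rangle.$$
Up to normalization, $I(s)=m(K_r\cap\varphi_{-s}K_r)$, where $r$ is the radius of $B$. By lemma 5.2 with $t=1$, applied to $K_{r\pm1}$, we have $u(k)\ll I(s)\ll\bu_R(k)$ for $k\le s\le k+1$. So $\mathcal P_d=\infty$ iff $\int_0^\infty I^d=\infty$. Also, (4) holds iff $\int_0^\infty H^d=\infty$.

Let $\rho_\tau$ be the distance from its starting point, at time $\tau$, of Brownian motion on $\mathbb H^n$. Then $H(\tau)=\mathbb E\,I(\rho_\tau)$. The expected occupation density of $\rho_\tau$ at $s$ is
$$\sinh^{n-1}s\int_s^\infty\sinh^{1-n}x\,dx\le1.$$
By Jensen's inequality, $\int H^d\le\int I^d$.

Conversely, let $\nu$ be the spectral measure of $1_B$. Then $H(\tau)=\int e^{-\lambda\tau}d\nu(\lambda)$ and $I(s)=\int\Phi_\lambda(s)\,d\nu(\lambda)$. Here, for $\lambda=z(n-1-z)$, the spherical function $\Phi_\lambda(s)$ is the mean over the unit sphere of
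$$(\cosh s-\sinh s\cos\theta)^{-z},$$
$\theta$ being the polar angle. Let $z_0:=\frac{n-1}4$. Since $\cosh s-\sinh s\cos\theta\ge e^s\sin^2\frac\theta2$,
$$\Phi_\lambda(s)\ll e^{-zs}\le e^{-\lambda s/(n-1)}\qquad(0\le z\le z_0).$$
On the rest of the spectrum we may take $z_0\le\operatorname{Re}z\le\frac{n-1}2$. For real $z$ the mean is convex in $z$ and symmetric about $\frac{n-1}2$, so there $|\Phi_\lambda(s)|\ll e^{-z_0s}$. Hence
$$I(s)\ll H\Big(\frac s{n-1}\Big)+e^{-z_0s},$$
and $\int H^d<\infty$ implies $\int I^d<\infty$.
\end{proof}

\subsection*{Regular covers of compact manifolds}
A regular cover of a compact manifold is parabolic iff its deck group is virtually $\Z^\kappa$ with $\kappa\le2$ \cite{VSC}. Let $M$ be a regular cover of a compact hyperbolic manifold, with infinite deck group $G$. Then $M^d$ is a $G^d$-cover. So each $\varphi_t$ is
\begin{itemize}
\item $1$-rationally weakly mixing iff $G$ is virtually $\Z$ or $\Z^2$;
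\item $2$-rationally weakly mixing if $G$ is virtually $\Z$, and $2$-dissipative otherwise;
\item $3$-dissipative in all cases.
\end{itemize}

\subsection*{Surfaces of every recurrence index}
Fix an integer $\kappa\ge2$. Form a hyperbolic surface $M$ from a one-holed torus $\Sigma_0$ and two-holed tori $\Sigma_1,\Sigma_2,\dots$, by gluing $\Sigma_{i-1}$ to $\Sigma_i$ along a geodesic of length $\ell_i:=i^{2-\kappa}$. Give all other curves of a pants decomposition length $1$. We show that $\varphi_t$ is $\kappa$-rationally weakly mixing and $(\kappa+1)$-dissipative.

The standard collar of the $i$-th gluing geodesic is conformally a flat cylinder of circumference $1$ and length $\asymp1/\ell_i$. The pieces $P_i\subset\Sigma_i$ outside these collars are uniformly bi-Lipschitz to one of two fixed compact surfaces (see \cite{Bus}). Define $H$ as above with $B=P_0$, and let
$$J(\e):=\int_0^\infty e^{-\e\tau}H(\tau)\,d\tau=\sup_f\frac{(\int_{P_0}f)^2}{\|\nabla f\|_2^2+\e\|f\|_2^2}.$$
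Take $\e=N^{-\kappa}$. Let $f$ equal $1$ up to $P_N$, decrease linearly by $1/N$ along each of the next $N$ cylinders, be constant on the pieces between them, and vanish afterwards. This gives $J(\e)\gg N^{\kappa-1}$.

For arbitrary $f$, let $f_i$ be its mean on $P_i$. The Poincar\'e and trace inequalities on the $P_i$, and Cauchy--Schwarz on the cylinder, give
$$|f_{i-1}-f_i|^2\ll\ell_i^{-1}\int_{\Sigma_{i-1}\cup\Sigma_i}|\nabla f|^2.$$
Since $\sum_{i\le N}\ell_i^{-1}\asymp N^{\kappa-1}$,
$$f_0^2\ll N^{\kappa-1}\|\nabla f\|_2^2+\min_{i\le N}f_i^2\ll N^{\kappa-1}\big(\|\nabla f\|_2^2+\e\|f\|_2^2\big).$$
Thus $J(\e)\asymp\e^{\frac1\kappa-1}$ as $\e\to0$. As $H$ is decreasing,
$$\tau H(\tau)\le\int_0^\tau H\le eJ(1/\tau),\qquad J\Big(\frac1{K\tau}\Big)\le\int_0^\tau H+K\tau H(\tau).$$
Taking $K$ large gives $H(\tau)\asymp\tau^{-1/\kappa}$ for $\tau\ge1$. So $M^d$ is parabolic exactly when $d\le\kappa$, and theorem 6.1 applies.

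\end{document}
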